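\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{\bf Stability and Front Selection in a Class of Ermakov-Painlev\'e II
Moving Boundary Problems for a Reciprocal Extended mKdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Stefan-type problem for the reciprocal extended mKdV equation is treated with the
moving boundary as an unknown. Once completed by a scale-invariant condition at the
front, it is proved to be locally well posed. A mass criterion, with no restriction on
amplitude, is obtained for the nonlinear stability and instability of its
Ermakov-Painlev\'e II solutions. Open sets of solutions whose fronts follow a law
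$t^\beta$ are constructed for every $\beta<1/3$.
\end{abstract}

\section{Introduction}

Reciprocal transformations change the independent variables of an evolution equation by
means of one of its conservation laws \cite{KR}. They were applied to a two-phase Stefan
problem in \cite{R85}. In \cite{R15}, they were combined with a Painlev\'e II reduction to
solve moving boundary problems for the Dym equation and its associates.

The Ermakov-Painlev\'e II equation goes back to \cite{R14}. Rogers and Briozzo \cite{RB}
found it as the similarity reduction of a temporally modulated mKdV equation, and so
obtained exact solutions of a Stefan-type problem. Rogers and Carillo \cite{RC} carried
these over to a reciprocal equation with a source term. Their solutions have zero flux at
the fixed end, $H_0=0$, and equal front parameters, $L_m=P_m$. The method has also been
used for extended modified Kadomtsev-Petviashvili, Gardner and KdV eigenfunction equations
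\cite{RA,RCG,RCE}. In these works the front $S(t)=\gamma(t+a)^{1/3}$ is prescribed and the
solution is self-similar from the outset. They do not address whether a front that is free
to move follows this law, which $\gamma$ it selects, or whether the solution is stable.

For KdV-type equations on a given interval there is an extensive theory with three
boundary conditions (see \cite{CSZ}), in which the smoothing identity of Kato \cite{Kato}
is a basic tool. For solitary waves, stability is often decided by the derivative of a
conserved quantity along the family of waves. This idea is due to Vakhitov and Kolokolov
\cite{VK}, and Pego and Weinstein \cite{PW} related it to the behaviour of an Evans
function at the origin. Both ideas are used below.

The present paper solves the problem of \cite{RC} with $S(t)$ unknown. The prescription of
the front is replaced by a boundary condition that all the solutions of \cite{RC} satisfy.
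Theorem 1 gives local existence and uniqueness for general initial data. Theorem 2 concerns
the similarity solutions, which require $L_m-P_m=3H_0$. For $H_0\ge0$, those with an
admissible monotone profile are asymptotically stable if their mass increases with
$\gamma$, and unstable if it decreases. In the stable case the initial mass selects
$\gamma$. Theorem 3 shows that, for $L_m-P_m>\max(0,3H_0)$, an open set of solutions has
front exponent $H_0/(L_m-P_m)$ in place of $1/3$. The main step, in Section 4, excludes
oscillatory instabilities of a non-self-adjoint third order problem without any smallness
assumption.

\section{On the reciprocal extended mKdV equation with a free front:
Ermakov-Painlev\'e II Equilibria}

Let $\theta=t+a$ with $a>0$, and let $\lambda\in\mathbb R$. The equation of \cite{RC} is
\begin{equation}\label{rec}
\Phi_t=\tfrac12(\Phi^{-2})_{xxx}+\left[-6x^2+\lambda\theta^{-2}x^{-4}\right]_x=F_{xx},
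\quad F=\Phi^{-1}(\Phi^{-1})_x-2x^3-\tfrac{\lambda}{3}\theta^{-2}x^{-3}.
\end{equation}
The reciprocal transformation $dy=\Phi\,dx+F_x\,dt$ gives $x_y=1/\Phi$ and the extended
mKdV equation
\begin{equation}\label{mkdv}
x_t+F_y=0,\qquad F=x_{yy}-2x^3-\tfrac{\lambda}{3}\theta^{-2}x^{-3}.
\end{equation}
Write $L,P,H$ for $L_m,P_m,H_0$, assume $P>0$ and $L\ne0$, and put $\ell=L-P$. The region
is $0<y<S(t)$ with $S(0)=S_0$, and the boundary conditions of \cite{RB,RC} are
\begin{equation}\label{bc}
F=H/\theta\ \text{ on } y=0,\qquad F=L\dot S/S,\quad x=P/S\ \text{ on } y=S(t).
\end{equation}
Since $S$ is now unknown, one more condition is imposed, namely
\begin{equation}\label{slope}
\Phi=S^2/Q,\quad\text{that is,}\quad x_y=Q/S^2\qquad\text{on } y=S(t),
\end{equation}
with $Q\neq0$ constant. The exponent is fixed by the scaling symmetry of \eqref{mkdv}.

Introduce the variables
\begin{equation}\label{var}
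z=\frac yS,\quad \tau=\int_0^t\frac{dt}{S^3},\quad x=\frac{U(z,\tau)}{S},\quad
b=S^2\dot S,\quad \kappa=\frac{S^3}{\theta},\quad k=\frac{\lambda\kappa^2}{3}.
\end{equation}
Then \eqref{mkdv}--\eqref{slope} become an autonomous system on $0<z<1$:
\begin{equation}\label{sys}
\begin{gathered}
U_\tau+G_z=b\,(zU)_z,\qquad \kappa_\tau=\kappa(3b-\kappa),\qquad
G=U_{zz}-2U^3-kU^{-3},\\
G(0)=H\kappa,\qquad G(1)=Lb,\qquad U(1)=P,\qquad U_z(1)=Q.
\end{gathered}
\end{equation}
Here $\kappa(0)=S_0^3/a$, and the original variables are recovered from
$(\ln S)_\tau=b$ and $(\ln\theta)_\tau=\kappa$. The state space is
\[
\mathcal O=\{(U,\kappa)\in H^2(0,1)\times\mathbb R:\ U>0\text{ on }[0,1],\ U(1)=P,\ U'(1)=Q\}.
\]
A \emph{solution} on $[0,T]$ is a continuous curve in $\mathcal O$, with
$U\in L^2(0,T;H^3)\cap H^1(0,T;L^2)$ and $\kappa$ absolutely continuous, which satisfies
\eqref{sys} almost everywhere. As long as $U_z$ has no zero on $[0,1]$, the map
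$y\mapsto x$ is invertible and its inverse has $y_x=1/x_y$, $y_t=-x_t/x_y=F_x$. Thus
\begin{equation}\label{par}
x=U/S,\qquad \Phi=S^2/U_z,\qquad 0\le z\le1,
\end{equation}
solves \eqref{rec} in the sense of distributions, together with \eqref{bc} and
\eqref{slope}. As in \cite{RC}, the reciprocal problem is understood in this parametric
form. Since $H^2\subset C^1$, the condition on $U_z$ is open, and $H^2$ estimates for $U$
give uniform estimates for $\Phi/S^2$.

The mass $M=\int_0^1U\,dz=\int_0^Sx\,dy$ obeys $M_\tau=H\kappa-\ell b$, so that
\begin{equation}\label{first}
M+\ell\ln S-H\ln\theta=\text{constant}.
\end{equation}
At an equilibrium of \eqref{sys} one has $G=bzU+H\kappa$, and hence $\ell b=H\kappa$. Two
kinds of equilibria will be considered. Both satisfy
\begin{equation}\label{prof}
U''=2U^3+kU^{-3}+b\psi,\qquad \psi:=zU+\ell,\qquad \kappa=3b,\qquad U(1)=P,\quad U'(1)=Q.
\end{equation}

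\medskip\noindent
\textbf{I.} If $\kappa=\gamma^3>0$, then necessarily $\ell=3H$. Here $S=\gamma\theta^{1/3}$
and $U=U_\gamma(z)=\gamma\Psi(\gamma z)$, where
\begin{equation}\label{EP}
\Psi''=2\Psi^3+\tfrac13\xi\Psi+\tfrac{\lambda}{3}\Psi^{-3}+H,\qquad
\gamma\Psi(\gamma)=P,\quad \gamma^2\Psi'(\gamma)=Q .
\end{equation}
For $H=0$ these are the Ermakov-Painlev\'e II solutions of \cite{RC}. When $\ell=3H$, the
first integral \eqref{first} equals $M+H\ln\kappa$. Along the family of equilibria, with
$P,Q,H,\lambda$ fixed, its value is
\begin{equation}\label{mass}
\mathcal M(\gamma)=\int_0^1U_\gamma\,dz+3H\ln\gamma .
\end{equation}

\noindent
\textbf{II.} If $\kappa=b=0$, then $U=U_\circ$ is given by $U_\circ'^2=U_\circ^4+Q^2-P^4$.
It is in general a lemniscatic elliptic function. For $Q=P^2$ it reduces to
$U_\circ=P/(1+P(1-z))$.

\medskip
The reciprocal solution \eqref{par} is regular only if $U'$ has no zero. An equilibrium
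will be called \emph{admissible} if $\ell\ge0$ and
\begin{equation}\label{adm}
\text{either}\quad U'>0\text{ on }[0,1],\qquad\text{or}\quad U'<0\text{ on }[0,1]\text{ and }k\le0 .
\end{equation}
This involves no smallness. For example, if $\lambda,H\ge0$, any solution of the
differential equation in \eqref{EP} with $\Psi(0),\Psi'(0)>0$ is increasing, and so gives
an admissible equilibrium for each $\gamma>0$ in its interval of existence.

\section{A Class of Reciprocal Free Boundary Problems: Existence and Uniqueness}

The front speed $b$ is a boundary value of $U_{zz}$, and the condition at $z=0$ is
nonlinear. Both difficulties are removed by taking the flux as the unknown. Let
$\|\cdot\|$ be the norm of $L^2(0,1)$, let $T\le1$, and put
\[
A=\frac{P+Q}{L},\qquad Jg(z)=\int_z^1(\zeta-z)g(\zeta)\,d\zeta,
\]
so that $J\varphi''=\varphi-\varphi(1)+(1-z)\varphi'(1)$. Let $\mathcal X_T$ consist of the
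$g\in C([0,T];L^2)\cap L^2(0,T;H^1)$ that vanish at $z=0$. Then
\begin{equation}\label{trace}
g(1)^2\le2\|g\|\,\|g_z\|,\qquad \|g(1,\cdot)\|_{L^4(0,T)}\le C\|g\|_{\mathcal X_T}.
\end{equation}

\paragraph{The linear problem.} Consider
\begin{equation}\label{lin}
g_\tau+g_{zzz}=R,\qquad g(0)=0,\quad g_z(1)=Ag(1),\quad g_{zz}(1)=h,\qquad g|_{\tau=0}=g_0 .
\end{equation}
For $g\in\mathcal X_T$, the equation and the conditions at $z=1$ are taken to mean
\begin{equation}\label{weak}
(Jg)_\tau+g_z-JR-Ag(1)+(1-z)h=0 .
\end{equation}
For regular solutions, multiplication by $2(1+z)g$ gives the Kato identity
\[
\frac{d}{d\tau}\int_0^1(1+z)g^2+3\|g_z\|^2+g_z(0)^2
=2A(1+A)g(1)^2-4hg(1)+2\int_0^1(1+z)gR .
\]
By \eqref{trace} and the inequalities of H\"older and Gronwall, it follows that
\begin{equation}\label{est}
\|g\|_{\mathcal X_T}\le C\left(\|g_0\|+\|R\|_{L^1(0,T;L^2)}+\|h\|_{L^{4/3}(0,T)}\right),
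\end{equation}
with $C$ independent of $T$. The same identity shows that, for large $\nu$, the operator
$-\partial_z^3-\nu$ with the homogeneous boundary conditions is strictly dissipative in the
weighted norm. It is therefore injective, and hence surjective by the alternative for
linear two-point problems. By the Lumer-Phillips theorem it generates a semigroup.
Subtraction of $hz(1-z)^2/2$ now solves \eqref{lin} for smooth compactly supported data,
and \eqref{est} extends the solution to all data for which its right side is finite. If
$g$ satisfies \eqref{weak} with zero data, then $\tilde g=\int_0^\tau g$ has
$\tilde g_z=A\tilde g(1)-Jg$. So $\tilde g$ is a regular solution with zero data, and
$g=0$. The solution is thus unique.

\paragraph{The flux equation.} Set
\[
g=G-H\kappa(1-z)^3,\qquad W=6U^2-3kU^{-4}.
\]
The function $U$ is recovered from $(g,\kappa)$ through the Volterra equation
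\begin{equation}\label{vol}
U-J(2U^3+kU^{-3})=P-Q(1-z)+JG ,
\end{equation}
whose linearisation $1-JW$ is invertible. Hence $(U,\kappa)\mapsto(g,\kappa)$ is a smooth
diffeomorphism of $\mathcal O$ onto an open subset of $L^2\times\mathbb R$. Define
\begin{equation}\label{Rh}
\begin{gathered}
b=g(1)/L,\qquad h=b\,(2Q+2P^3+kP^{-3}+Lb),\\
R=(W+bz)G_z+3bG+2k\kappa U^{-3}+6H\kappa-H\kappa(3b-\kappa)(1-z)^3 .
\end{gathered}
\end{equation}
Take a continuous curve in $\mathcal O$ with $g\in\mathcal X_T$ and
$\kappa_\tau=\kappa(3b-\kappa)$. Gronwall's inequality, applied to time differences of
\eqref{vol}, shows that $U$ is absolutely continuous in $L^2$ if and only if $JG$ is. In
that case
\[
(1-JW)U_\tau=(JG)_\tau+2k(3b-\kappa)J(U^{-3}).
\]
Direct calculation gives $(\partial_z^2-W)(zU)_z=zG_z+3G+6kU^{-3}$, and therefore
\[
b\,(1-JW)(zU)_z=b\,J(zG_z+3G+6kU^{-3})+Ag(1)-(1-z)h .
\]
It follows that $(1-JW)[U_\tau+G_z-b(zU)_z]$ equals the left side of \eqref{weak}. Thus
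\eqref{sys} is equivalent to \eqref{weak} and \eqref{Rh}, together with the equation for
$\kappa$. The same calculation identifies the linearisations of the two systems at an
equilibrium.

\paragraph{The fixed point.} Let $(g_0,\kappa_0)$ be the initial state, and let $g^0$ solve
\eqref{lin} with $R=h=0$. Take a small closed ball about $(g^0,\kappa_0)$ in
$\mathcal X_T\times C[0,T]$. For small $T$ its elements take values near $(g_0,\kappa_0)$,
where $U$ and $1/U$ are bounded Lipschitz functions of the state with values in $C[0,1]$.
By \eqref{trace}, the quantities $R$, $h$ and $\kappa(3b-\kappa)$ define smooth maps of the
ball into $L^{4/3}(0,T;L^2)$, $L^2(0,T)$ and $L^4(0,T)$ respectively. They are bounded and
Lipschitz uniformly in $T$. Passing to the norms in \eqref{est}, and integrating the
equation for $\kappa$, gains a factor $T^{1/4}$. For small $T$ the resulting map is a
contraction of the ball, uniformly for nearby initial states, so its fixed point depends
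smoothly on them. Every solution lies in such a ball for a short time, which gives
uniqueness. This proves the first result.

\begin{theorem}
Let $P>0$ and $L\neq0$. For each initial state in $\mathcal O$, the system \eqref{sys} has
a unique solution on some interval $[0,T]$. The time $T$ is locally uniform, and the map
from the initial state to the solution in $C([0,T];H^2\times\mathbb R)$ is smooth. If
initially $\kappa>0$ and $U_z$ has no zero, then \eqref{par} gives the unique local
solution $(\Phi,S)$ of the reciprocal problem \eqref{rec}, \eqref{bc}, \eqref{slope}.
\end{theorem}

\section{The Linearised Problem: Exclusion of Oscillatory Instability}

Fix an admissible equilibrium, and put $V=6U^2-3kU^{-4}+bz$. From \eqref{prof},
\begin{equation}\label{f}
f:=\psi'''-V\psi'=\kappa\psi+6kU^{-3}.
\end{equation}
Let $(v,\hat\kappa,\hat b)$ be the variation of $(U,\kappa,b)$, so that $v(1)=v'(1)=0$. The
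linearised flow preserves the hyperplane $\Pi$ given by
$\int_0^1v+H\hat\kappa/\kappa=0$ in case I, and by $\hat\kappa=0$ in case II. Let
$\mathcal K(\tau)$ be its restriction to $\Pi$. This is a strongly continuous semigroup.

The operator $\mathcal K(T)$ is compact. Indeed, for a bounded sequence of data the
variations $\hat g$ are bounded in $L^2(0,T;H^1)$. By the linearisation of \eqref{weak},
$(J\hat g)_\tau$ is bounded in $L^2(0,T;L^2)$, and $\hat\kappa$ is bounded in $H^1(0,T)$.
The Aubin-Lions lemma gives a subsequence that converges in $L^2\times\mathbb R$ at almost
every time, and hence at time $T$. Each nonzero point of the spectrum of $\mathcal K(T)$
therefore has a finite-dimensional eigenspace, invariant under the semigroup. It equals
$e^{sT}$ for some \emph{mode}, that is, a nonzero solution proportional to $e^{s\tau}$.

\paragraph{The characteristic function.} In case I write $\hat\kappa=3\kappa\sigma$. A mode
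has $\hat b=(s+\kappa)\sigma$ and
\[
sv+j'=0,\quad j(0)=\kappa\ell\sigma,\quad j(1)=\ell\hat b,\qquad
j:=v''-Vv-6k\sigma U^{-3}-\hat b\,zU,
\]
while $\int_0^1v=-\ell\sigma$. By \eqref{f}, these relations and $v(1)=v'(1)=0$ hold if and
only if $w=\sigma zU-\int_0^zv$ satisfies
\begin{equation}\label{eig}
w'''-Vw'+sw=0,\qquad w(0)=0,\qquad (w,w',w'')(1)=\sigma\,(\psi,\psi',\psi'')(1).
\end{equation}
In case II put $w=v''-Vv$ and $\sigma=\hat b$. Then $sv+w'=\sigma\psi'$, $w(0)=0$ and
$w(1)=L\sigma$. Since $f=0$, \eqref{eig} follows again. In both cases $\sigma=0$ forces the
mode to vanish.

Let $\chi(z;s)$ solve the adjoint problem
\begin{equation}\label{adj}
\chi''=V\chi+N,\qquad N'=s\chi,\qquad \chi(0)=\chi'(0)=0,\quad N(0)=1 .
\end{equation}
Every smooth $w$ satisfies $(Nw-\chi'w'+\chi w'')'=\chi\,(w'''-Vw'+sw)$. So \eqref{eig} is
solvable with $\sigma\ne0$ exactly when $s$ is a zero of
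\begin{equation}\label{E}
E(s):=\left[N\psi-\chi'\psi'+\chi\psi''\right]_{z=1}=\ell+\int_0^1(f+s\psi)\chi\,dz .
\end{equation}
In case I, $v=\gamma\,\partial_\gamma U_\gamma$ solves $v''-Vv=f$ with $v(1)=v'(1)=0$. At
$s=0$ one has $N=1$, and integration by parts gives $\int_0^1f\chi=\int_0^1v$. Hence
\begin{equation}\label{E0}
E(0)=\gamma\,\mathcal M'(\gamma)\ \text{ in case I},\qquad E(0)=\ell\ \text{ in case II}.
\end{equation}
The aim is now to prove that
\begin{equation}\label{pick}
\chi(1;s)\ne0,\qquad \im\frac{E(s)}{\chi(1;s)}>0\qquad
\text{for } s=\alpha+i\omega,\quad\alpha\ge0,\quad\omega>0 .
\end{equation}

\paragraph{Step 1: bounds on the profile.} Suppose first that $k>0$, so that $U'>0$. Then
$V'=b+12U'(U+kU^{-5})>0$. Since $U''\ge kU^{-3}$, the function $U'^2+kU^{-2}$ is
nondecreasing, and $(U^2)''\ge2(U'^2+kU^{-2})\ge2k/U(0)^2$. Thus
$U^2\ge U(0)^2+kz^2/U(0)^2\ge2\sqrt k\,z$, that is,
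\begin{equation}\label{hardy}
kz^2U^{-4}\le\tfrac14 .
\end{equation}
For any $k$, put $Y=(bz^3/2)^{1/2}$ and $\varrho=zU/\psi\in(0,1]$. By \eqref{prof},
\[
c:=2-2z\frac{\psi'}{\psi}+z^2\Big(\frac{\psi''}{\psi}-V\Big)
=2(1-\varrho)-(6-2\varrho)z^2U^2+(3+\varrho)kz^2U^{-4}.
\]
Define $(p,c_0,c_1)=(1,2,0)$ if $k\le0$, and $(p,c_0,c_1)=(\frac32,3,\frac32)$ if $k>0$.
From \eqref{f} and \eqref{hardy},
\begin{equation}\label{coef}
c\le c_0,\qquad z^3f/\psi\le6Y^2+c_1,\qquad z^2V>2Y^2-\tfrac12c_1 .
\end{equation}

\paragraph{Step 2: growth of $|\chi|$.} Put
\[
r=|\chi|,\quad m=\chi'/\chi=m_1+im_2,\quad n=N/\chi=n_1+in_2,\quad I=\im(\chi'\bar\chi).
\]
Then $I=r^2m_2$, $I'=r^2n_2$, and
\begin{equation}\label{ric}
m'=n+V-m^2,\qquad n'=s-mn .
\end{equation}
The Taylor series of $\chi$ gives $m_1\sim2/z$, $n_1\sim2/z^2$ and $I\sim\omega z^6/80$ as
$z\to0$. In Steps 2 and 3, let $(0,z_1)$ be any interval on which $\chi\neq0$ and $I'>0$.
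There $m_2,n_2>0$. Also $n_1>0$, because $n_1'+m_1n_1=\alpha+m_2n_2\ge0$.

Let $X=zm_1$. If $k\le0$, the real part of \eqref{ric} gives $m_1'+m_1^2\ge V$, so that
\begin{equation}\label{X1}
zX'>X-X^2+2Y^2 .
\end{equation}
If $k>0$, use instead the consequence of \eqref{adj}
\[
\left[2\re(\chi''\bar\chi)-|\chi'|^2-Vr^2\right]'=(V'+2\alpha)r^2\ge0 .
\]
The bracket vanishes at $z=0$ and equals $r^2(2m_1'+m_1^2-3m_2^2-V)$. Hence
\begin{equation}\label{X2}
2zX'>2X-X^2+2Y^2-\tfrac34 .
\end{equation}
Now $X(0+)=2$, and either inequality gives $X'>0$ wherever $X=p$. Thus $X>p$. Next,
$zY'=\frac32Y$. At a point where $X=Y$, and so $Y>p$, the inequalities \eqref{X1} and
\eqref{X2} give respectively
\[
z(X-Y)'>Y(Y-\tfrac12)>0,\qquad 2z(X-Y)'>(Y-\tfrac32)(Y+\tfrac12)>0 .
\]
There can be no first such point, and therefore
\begin{equation}\label{m1}
zm_1>\max(p,Y).
\end{equation}
In particular $r$ increases, and $\chi(z_1)\neq0$. The argument also applies to real
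$s\ge0$, with $m_2=n_2=0$. For such $s$, $\chi$ is positive and increasing on $(0,1]$.

\paragraph{Step 3: the imaginary parts.} By \eqref{ric} and \eqref{m1},
$n_2'\le\omega-pn_2/z$ and $m_2'\le n_2-2\max(p,Y)\,m_2/z$. These imply
\begin{equation}\label{m2}
n_2\le\frac{\omega z}{p+1},\qquad m_2\le\frac{\omega z^2}{2(p+1)\max(p+1,Y)} .
\end{equation}
The bounds without $Y$ follow by integration. For the remaining one, when $b>0$, the
function $\omega z^2/(2(p+1)Y)$ is increasing, and so is a supersolution of
$u'=\omega z/(p+1)-2Yu/z$.

The functions $D_1=\im(s\bar m)$ and $D_2=\im(s\bar n)$ are positive near $z=0$, and
\[
D_2'+m_1D_2=m_2(\alpha n_1+\omega n_2),\qquad D_1'+2m_1D_1=D_2+\omega(V+|m|^2).
\]
By \eqref{coef} and \eqref{m1}, $V+|m|^2>0$. So $D_2$, and then $D_1$, remain positive.
Differentiation of $I'=\im(N\bar\chi)$ gives $I''=\omega r^2+\im(N\bar\chi')$, and then
\begin{equation}\label{I}
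I'''-VI'=r^2(2\omega m_1+D_1)>2\omega m_1r^2 .
\end{equation}

\paragraph{Step 4: proof of \eqref{pick}.} Put $Z=\psi I'-\psi'I$. By \eqref{E},
$\im[E(s)/\chi(1;s)]=Z(1)/r(1)^2$.

Suppose that $U'<0$, so that $k\le0$ and $V>0$. Then \eqref{I} gives $I'''>0$, and hence
$I''>0$. Thus $I'(z_1)>0$, and the interval extends to $z_1=1$. By convexity,
$I'(1)>I(1)>0$. Since $\psi'(1)=P+Q<L=\psi(1)$, it follows that $Z(1)>0$.

Suppose next that $U'>0$, so that $\psi'>0$. Put $\eta=Z/z^2$. The Taylor series of $\eta$
begins with a positive multiple of $z^3$ if $\ell>0$, and of $z^4$ if $\ell=0$. So $\eta$
and $\eta'$ are positive for small $z>0$. Let $(0,z_1)$ be the largest interval in $(0,1)$
on which $\chi\ne0$, $I'>0$ and $Z>0$. There $0<Z/\psi<I'$. The identity
\[
Z''-\frac{\psi'}{\psi}Z'+\Big(\frac{\psi''}{\psi}-V\Big)Z=\psi\,(I'''-VI')-fI,
\]
together with \eqref{coef} and \eqref{m1}--\eqref{I}, gives
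\[
\frac1{z^2}\Big(\frac{z^4\eta'}{\psi}\Big)'
=I'''-VI'-\frac{cZ}{z^2\psi}-\frac{fI}{\psi}>\frac{\omega r^2}{z}\,B(Y),
\]
where
\[
B(Y)=2\max(p,Y)-\frac{c_0}{p+1}-\frac{6Y^2+c_1}{2(p+1)\max(p+1,Y)} .
\]
The function $B$ decreases on $[0,p]$, is concave on $[p,p+1]$, and increases thereafter.
Its values at $p$ and $p+1$ are $\frac14$ and $0$ if $k\le0$, and $\frac35$ and
$\frac{17}{25}$ if $k>0$. Hence $B\ge0$, so $z^4\eta'/\psi$ increases and $\eta'>0$. At
$z_1$, therefore, $Z>0$, $I'>0$ and $\chi\neq0$. Thus $z_1=1$, and \eqref{pick} is proved.

\paragraph{Step 5: real zeros.} By \eqref{pick} and conjugation, all zeros of $E$ in
$\re s\ge0$ are real. The quotient $E(s)/\chi(1;s)$ is analytic near $[0,\infty)$ and real
on it. Letting $\omega\to0$ in \eqref{pick}, after division by $\omega$, shows that it is
nondecreasing there. Finally, for real $s\ge0$ one has $\psi\ge z\min U$, and
$\int_0^1z\chi\ge\frac12\int_0^1\chi$ because $\chi$ increases. So \eqref{E} gives $E(s)>0$
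for large $s$. The outcome is as follows.

\begin{proposition}
At an admissible equilibrium with $E(0)>0$, the function $E$ has no zero in $\re s\ge0$,
and $\mathcal K(T)$ has spectral radius less than $1$. If $E(0)<0$, which can happen only
in case I, then $E$ has a positive zero and the spectral radius exceeds $1$.
\end{proposition}

\section{Nonlinear Stability and Selection of the Moving Boundary}

\paragraph{The case $L-P=3H$.} Take an admissible equilibrium $(U_{\gamma_*},\gamma_*^3)$.
The first integral $\mu=M+H\ln\kappa$ has nonzero differential there, with kernel $\Pi$. It
may therefore be completed to local coordinates $(\mu,v)$ by a linear projection $v$ onto
$\Pi$. By Theorem 1, the time-$T$ map of \eqref{sys} is smooth. It has the form
$(\mu,v)\mapsto(\mu,\mathcal T_\mu v)$, and the derivative of $\mathcal T_\mu$ at the
equilibrium is $\mathcal K(T)$.

Let $\mathcal M'(\gamma_*)>0$. By \eqref{E0} and Proposition 1, $\mathcal K(T)$ has norm
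less than $1$ in an equivalent norm on $\Pi$. For $\mu$ near $\mathcal M(\gamma_*)$, the
maps $\mathcal T_\mu$ thus have a common Lipschitz constant $q<1$ on a fixed ball. Each has
a fixed point near the centre, namely the equilibrium with $\mathcal M(\gamma)=\mu$. Nearby
orbits stay in the ball and converge geometrically to that point. Theorem 1 controls the
intermediate times, so the convergence is exponential in $\tau$. Since
$(\ln\theta)_\tau=\kappa$ stays near $\gamma_*^3$, the solution exists for all $t\ge0$ and
converges as a power of $\theta$.

Let $\mathcal M'(\gamma_*)<0$. A fixed point of a $C^2$ map on a Banach space is unstable
if the derivative there has spectral radius greater than $1$ \cite[Theorem 5.1.5]{Henry}.
By Proposition 1 this applies to $\mathcal T_\mu$ with $\mu=\mathcal M(\gamma_*)$.

The sign of $\mathcal M'$ can be read from \eqref{f}, \eqref{E} and \eqref{E0}:
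\begin{equation}\label{sign}
\gamma\,\mathcal M'(\gamma)=3H+\kappa\int_0^1\left(\psi+2\lambda\kappa U^{-3}\right)\chi(z;0)\,dz .
\end{equation}
This is positive if $\lambda\ge0$. Now let $\lambda<0$ and $H=0$. If $Q=P^2$ is fixed and
$\kappa\to0$, then $U\to P/(1+P(1-z))$ in $C^1$. For small $\kappa$ the equilibrium is
admissible and \eqref{sign} is positive. If instead $P^4=|\lambda|\kappa$ and $Q=P/2$, then
$u=U/P$ solves $u''=2P^2u^3+\frac\kappa3(zu-u^{-3})$, and tends to $(1+z)/2$ in $C^1$ as
$\kappa\to0$. For small $\kappa$ the equilibrium is again admissible. But now
$zU^4\le P^4<2|\lambda|\kappa$, so \eqref{sign} is negative. This establishes the main
result.

\begin{theorem}
Let $\lambda\in\mathbb R$, $P>0$, $H\ge0$ and $L=P+3H$. Let the similarity solution
\eqref{EP} with front $\gamma_*(t+a)^{1/3}$ be admissible in the sense of \eqref{adm}.
\begin{enumerate}
\item[(i)] If $\mathcal M'(\gamma_*)>0$, there are $C,\delta>0$ with the following
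property. Every initial state in $\mathcal O$ at a sufficiently small distance
$\varepsilon$ from $(U_{\gamma_*},\gamma_*^3)$ gives a solution of the reciprocal problem
\eqref{rec}, \eqref{bc}, \eqref{slope} for all $t\ge0$, and
\[
\left|\frac{S(t)}{(t+a)^{1/3}}-\gamma\right|+\|U-U_\gamma\|_{H^2}
\le C\varepsilon\,(1+t/a)^{-\delta}.
\]
Here $\gamma$ is the unique root near $\gamma_*$ of
$\mathcal M(\gamma)=\int_0^{S_0}x(y,0)\,dy+H\ln(S_0^3/a)$.
\item[(ii)] If $\mathcal M'(\gamma_*)<0$, the similarity solution is nonlinearly unstable
in $\mathcal O$, even under perturbations that preserve the first integral.
\item[(iii)] If $\lambda\ge0$, case (i) always holds. For each $\lambda<0$, both cases occur
among the solutions of \cite{RC}.
\end{enumerate}
\end{theorem}

\paragraph{The case $L-P>\max(0,3H)$.} There is now no equilibrium of type I. Put
$\beta=H/\ell<1/3$. By \eqref{first},
\begin{equation}\label{law}
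S=S_0\,(\theta/a)^{\beta}\,e^{(M(0)-M)/\ell},\qquad
\kappa=\kappa_0\,(\theta/a)^{3\beta-1}e^{3(M(0)-M)/\ell}.
\end{equation}
Let $U_\circ$ be positive and let $U_\circ'$ have no zero on $[0,1]$. The equilibrium
$(U_\circ,0)$ is then admissible, with $E(0)=\ell>0$. Write $(U_\circ+v_j,\kappa_j)$ for
the state at $\tau=jT$. By Theorem 1 and Proposition 1, there are an equivalent norm
$|\cdot|$ on $\Pi$ and constants $q\in(0,1)$, $C$ and $\varepsilon>0$ such that
\begin{equation}\label{iter}
|v_{j+1}|\le q|v_j|+C\kappa_j,\qquad \sqrt q\le\kappa_{j+1}/\kappa_j\le2,
\end{equation}
whenever $|v_j|\le\varepsilon$ and $0<\kappa_j\le\varepsilon$. The second estimate holds
because $\ln(\kappa_{j+1}/\kappa_j)=\int(3b-\kappa)\,d\tau$ is small near the equilibrium,
by \eqref{trace}. Decrease $\varepsilon$ so that $e^{3|M-\tilde M|/\ell}\le2$ for the masses
$M,\tilde M$ of any two states with $|v|\le\varepsilon$.

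Let $|v_0|\le\varepsilon$, and let $\kappa_0>0$ satisfy $2\kappa_0\le\varepsilon$ and
$2C\kappa_0\le(1-q)\varepsilon$. If $|v_j|\le\varepsilon$ and $\kappa_j\le2\kappa_0$, then
\eqref{iter} gives $|v_{j+1}|\le\varepsilon$, and \eqref{law} then gives
$\kappa_{j+1}\le2\kappa_0$. By induction the solution exists for all $\tau\ge0$. If
$\theta$ were bounded, \eqref{law} would bound $\kappa=(\ln\theta)_\tau$ away from zero,
which is absurd. Hence $t\to\infty$. Finally, \eqref{iter} gives
\[
|v_{j+1}|/\kappa_{j+1}\le\sqrt q\;|v_j|/\kappa_j+C/\sqrt q ,
\]
so that $|v_j|=O(\kappa_j)$. Theorem 1 extends this to the intermediate times, and
substitution in \eqref{law} yields the last result.

\begin{theorem}
Let $\lambda\in\mathbb R$, $L>P>0$ and $\beta=H/(L-P)<1/3$. Suppose that $U_\circ>0$ and
$U_\circ'\neq0$ on $[0,1]$, as is the case when $Q=P^2$. Every initial state in
$\mathcal O$ with $\|U-U_\circ\|_{H^2}$ and $S_0^3/a>0$ sufficiently small gives a solution
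of the reciprocal problem for all $t\ge0$. As $t\to\infty$,
$\|U-U_\circ\|_{H^2}=O(t^{3\beta-1})$ and
\[
S(t)=S_0\exp\left[\frac{1}{L-P}\left(\int_0^{S_0}x(y,0)\,dy-\int_0^1U_\circ\,dz\right)\right]
\Big(1+\frac ta\Big)^{\beta}\left(1+O(t^{3\beta-1})\right).
\]
\end{theorem}

In particular, with the zero flux $H_0=0$ of \cite{RC} and any $L_m>P_m$, these fronts come
to rest at an explicit finite position. The $t^{1/3}$ law thus depends on the exact balance
$L_m-P_m=3H_0$.

Through \eqref{var}, all three theorems apply equally to the extended mKdV problem of
\cite{RB} completed by \eqref{slope}. Theorems 2 and 3 describe solutions that start near
the respective profiles. The stability of similarity solutions is not decided here when
$\mathcal M'=0$, when $H_0<0$, or when the profile is decreasing and $\lambda>0$. The range
$\beta>1/3$ also remains open.

\end{document}
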